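\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\fr}[1]{\langle #1\rangle}

\begin{document}

\title[Classification of elliptic solutions of the WDVV equations]{Elliptic trilogarithm solutions of the WDVV equations: a criterion and a complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{WDVV equations, elliptic polylogarithms, $\vee$-systems, root systems, crystallographic arrangements}

\begin{abstract}
We determine all solutions of the WDVV equations given by Strachan's elliptic trilogarithm ansatz. The ansatz is a solution if and only if its vectors satisfy a quartic identity and a string condition. No lattice, reality or positivity hypothesis is made.

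These conditions are then solved in every dimension. The solutions form two multi-parameter series, of types $A$ and $BC$, together with the restrictions of $E_6$, $E_7$, $E_8$ and of four one-parameter families.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A finite set of vectors with multiplicities can give a solution of the WDVV equations in three ways, according as one sums $z^2\log z$, the trilogarithm or the elliptic trilogarithm over the set. The first leads to Veselov's $\vee$-systems \cite{V} and the second to Feigin's trigonometric $\vee$-systems \cite{F}. The third, introduced by Strachan \cite{S}, is the subject of this paper.

\subsection{The elliptic ansatz}

Let $\h$ be a complex vector space of dimension $N\geq1$ with a non-degenerate symmetric bilinear form, and write $z_\alpha=(\alpha,z)$. Let $\U=-\U$ be a finite non-empty set of non-zero vectors, with non-zero complex multiplicities $h_\alpha=h_{-\alpha}$. We put $h_\beta=0$ for $\beta\notin\U$. The ansatz is
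\begin{equation}\label{F}
F=\frac12u^2\tau-\frac12u(z,z)+\sum_{\alpha\in\U}h_\alpha f(z_\alpha,\tau)+G(\tau),\qquad g=2\,du\,d\tau-(dz,dz),
\end{equation}
where $f$ is the normalized elliptic trilogarithm of Section \ref{sec:tri} and $G$ is holomorphic. The first examples, of type $A_N$, came from Jacobi group orbit spaces \cite{RS}.

The main theorem of \cite[\S5]{S} asserts that (\ref{F}), with a suitable $G$, is a solution whenever $\U$ is an elliptic $\vee$-system. This means a complex Euclidean $\vee$-system which lies in a lattice, satisfies the identity (Q) below, and satisfies three sequences of conditions that remove the poles along $z_\alpha=0$. Two questions remain:
\begin{itemize}
\item Which conditions are both necessary and sufficient?
\item What are all the solutions?
\end{itemize}

\subsection{Results}

\begin{defn}
The pair $(\U,h)$ is an \emph{elliptic system} if
\begin{align}
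&\sum_{\alpha\in\U}h_\alpha z_\alpha^4=3(z,z)^2,\tag{Q}\\
&\sum_{k\in\Z}h_{\beta+k\alpha}\,(\alpha,\beta+k\alpha)=0\qquad\text{for all }\alpha,\beta\in\U.\tag{S}
\end{align}
The set $\U\cap(\beta+\Z\alpha)$ is called an $\alpha$-string. The vector $\beta$ may be proportional to $\alpha$.
\end{defn}

Theorem \ref{main} states that (\ref{F}) solves the WDVV equations, for some $G$, if and only if $(\U,h)$ is an elliptic system. The lattice hypothesis disappears, and there are solutions which violate it.

The criterion also corrects the theorem of \cite{S}, as stated in its arXiv version, where the poles along $z_\alpha=m+n\tau$ are examined only for $m=n=0$. For example, let $N=1$, $\U=\{\pm1,\pm3\}$ and $2h_1+162h_3=3$. This is an elliptic $\vee$-system in the sense of \cite{S}. It gives no solution, because the $3$-string through $1$ has a single element.

Theorem \ref{class} answers the second question for every $N$. Each elliptic system belongs to one of two explicit series, or is a restriction of one of
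\[
E_6,\quad E_7,\quad E_8,\quad F_4(t),\quad AB_4(t),\quad A_{2,2}(t),\quad G_3(t).
\]

\subsection{Earlier work}

For non-proportional vectors, (S) is the condition found by Feigin \cite{F} in the trigonometric case and developed in \cite{AF}. The use of modular forms to prove sufficiency is taken from \cite{S}.

Most of the configurations in our list are known from the rational and trigonometric theories. The two series go back to \cite{CV,AAF,AF}, the families $AB_4(t)$ and $G_3(t)$ to \cite{SV,FV1,FV2}, and the operation of restriction to \cite{FV1,AF}. Elliptic solutions for the exceptional root systems, and Weyl-invariant members of both series, are in \cite[\S6]{S}. Solutions of type $A$ with integer parameters arise from Hurwitz spaces in work of Riley; see \cite[\S9]{S}. We know no reference for $A_{2,2}(t)$.

For real rational $\vee$-systems with positive multiplicities, de Borbon, Panov and Veselov \cite{BPV} proved that the arrangement is simplicial. The generalized root systems of Dimitrov and Fioresi \cite{DF} were classified by Cuntz and M\"uhlherr \cite{CM} by a reduction to crystallographic arrangements. Both arguments use positivity, which is not available here. Its place is taken by an analogue of the Jacobi identity, Lemma \ref{exchange}. For $N\geq3$ we then use the computer-assisted classification of Cuntz and Heckenberger \cite{CH} and the tables of \cite{CM}.

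\section{The elliptic trilogarithm and transformation properties}\label{sec:tri}

\subsection{Notation}

Put $e(z)=e^{2\pi iz}$ and $q=e(\tau)$. The elliptic trilogarithm of Beilinson and Levin \cite{BL}, divided by $(2\pi i)^3$, is
\begin{equation}\label{L}
\mathcal L(z,\tau)=\frac{z^3}{12}-\frac{z^2\tau}{24}+\frac{\tau^3}{720}
+\frac1{(2\pi i)^3}\Big\{\sum_{n\geq0}Li_3(q^ne(z))+\sum_{n\geq1}Li_3(q^ne(-z))\Big\},
\end{equation}
and $f(z,\tau)=\mathcal L(z,\tau)-\mathcal L(0,\tau)$. The third derivative of $\mathcal L(0,\tau)$ is $E_4(\tau)/120$, where $E_4=1+240q+\cdots$ is the Eisenstein series. Write $f^{(m,n)}=\partial_z^m\partial_\tau^nf$, and let $\simeq$ denote equality up to a quadratic polynomial. By \cite[\S2.2]{S},
\begin{equation}\label{ftrans}
\begin{gathered}
f(z+1,\tau)\simeq f(z,\tau+1)\simeq f(z,\tau),\qquad
\tau^2f\Big(\frac z\tau,-\frac1\tau\Big)\simeq f(z,\tau)-\frac{z^4}{24\tau},\\
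f(z+n\tau,\tau)\simeq f(z,\tau)+\frac{(z+n\tau)^4-z^4}{24\tau}\qquad(n\in\Z).
\end{gathered}
\end{equation}
The third derivatives of $f$ are single-valued, with poles only at $z\in\Z+\tau\Z$. Near $z=m\in\Z$ the singular part of $f$ is $-(4\pi i)^{-1}(z-m)^2\log(z-m)$.

\subsection{The WDVV equations}

Define a product by $g(X\circ Y,Z)=\partial_X\partial_Y\partial_ZF$. The WDVV equations are the vanishing of
\[
\Delta(X,Y,Z,V)=g(X\circ Y,Z\circ V)-g(X\circ V,Z\circ Y).
\]
For $w=2,3,4$ let $\Delta_w$ denote the components with $w-2$ arguments equal to $\partial_\tau$ and the rest in $\h$. All other components vanish identically. Give $f^{(3-k,k)}(z_\alpha,\tau)$ weight $k+1$ and $G'''$ weight $4$. Then $\Delta_w$ is a polynomial of weight $w$ in these functions, with constant coefficients. In particular, with $H=\sum h_\alpha f(z_\alpha,\tau)+G$ and $a,b\in\h$,
\begin{equation}\label{D4}
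\Delta_4(a,b)=-(a,b)H_{\tau\tau\tau}-(\nabla H_{\tau\tau},\nabla H_{ab})+(\nabla H_{\tau a},\nabla H_{\tau b}).
\end{equation}

\begin{lem}\label{modular}
Let $W(z)=\sum h_\alpha z_\alpha^4-3(z,z)^2$.
\begin{itemize}
\item[(a)] If $F$ is a solution, it remains one when $G(\tau)$ is replaced by $\tau^2G(-1/\tau)-W(z)/(24\tau)$.
\item[(b)] Let $W=0$ and $G'''\in\C E_4$. Then $\Delta_w(z,\tau+1)=\Delta_w(z,\tau)$, and $\Delta_w(z/\tau,-1/\tau)-\tau^w\Delta_w(z,\tau)$ is a combination, with polynomial coefficients, of the $\Delta_{w'}(z,\tau)$ with $w'<w$.
\end{itemize}
\end{lem}

\begin{proof}
Dubrovin's inversion \cite[Appendix B]{D},
\[
\hat u=u-\frac{(z,z)}{2\tau},\quad\hat z=\frac z\tau,\quad\hat\tau=-\frac1\tau,\qquad
\hat H(\hat z,\hat\tau)=\frac{H(z,\tau)}{\tau^2}-\frac{(z,z)^2}{8\tau^3},
\]
takes solutions to solutions. With (\ref{ftrans}) this gives (a). Part (b) is proved in \cite[\S3.2]{S} for $G=0$, and $G$ only adds a multiple of $E_4$ to $\Delta_4$.
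\end{proof}

\section{Singularity properties}

In the next lemma $G$ may be any holomorphic function of $z$ and $\tau$.

\begin{lem}\label{residue}
Let $\alpha\in\U$, $m\in\Z$ and $\Pi=\{z_\alpha=m\}$. Let $\kappa=\sum t^2h_{t\alpha}$, summed over all $t\in\C$ with $tm\in\Z$. Then $\Delta$ has no pole along $\Pi$ if and only if $\kappa=0$ or the restriction of $\partial_\alpha F$ to $\Pi$ is affine-linear.
\end{lem}

\begin{proof}
Put $a=z_\alpha-m$. Near a generic point of $\Pi$ we have $F=-\frac{\kappa}{4\pi i}a^2\log a+F_0$, with $F_0$ holomorphic, and $\partial_\alpha F=\partial_\alpha F_0$ on $\Pi$. The polar part of the third derivative of $F$ is $-\frac\kappa{2\pi i}(da)^3/a$. The double pole of $\Delta$ cancels. Its residue is a non-zero multiple of
\[
\kappa\,\big[X_aY_aK(Z,V)+Z_aV_aK(X,Y)-X_aV_aK(Z,Y)-Z_aY_aK(X,V)\big],
\]
where $X_a=da(X)$ and $K$ is the Hessian of $\partial_\alpha F_0$. Taking $Z,V$ tangent to $\Pi$ shows that the bracket vanishes only if $K$ vanishes on $T\Pi$. Conversely, such a $K$ is the symmetric product of $da$ with a covector, and then the bracket is zero.
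\end{proof}

\begin{lem}\label{connected}
For an elliptic system, $\U$ spans $\h$ and is not the union of two non-empty mutually orthogonal subsets. Moreover $\sum h_\alpha z_\alpha^2=2h^\vee(z,z)$ for a constant $h^\vee$.
\end{lem}

\begin{proof}
For non-zero orthogonal vectors $a,b$,
\begin{equation}\label{ab}
\partial_a\partial_b(z,z)^2=8z_az_b\neq0 .
\end{equation}
If either of the first two claims failed, we could choose such $a,b$ with $(\alpha,a)(\alpha,b)=0$ for all $\alpha\in\U$, contrary to (Q). By (S), each $\alpha\in\U$ is an eigenvector of the symmetric operator $z\mapsto\sum h_\beta z_\beta\beta$. Non-orthogonal eigenvectors have equal eigenvalues, so the operator is scalar.
\end{proof}

\section{The Main Theorem}

\begin{thm}\label{main}
The function (\ref{F}) satisfies the WDVV equations if and only if $(\U,h)$ is an elliptic system and
\[
G(\tau)\simeq\frac{10}3(h^\vee)^2\mathcal L(0,\tau).
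\]
\end{thm}

\begin{proof}
\emph{Necessity of} (S). An $\alpha$-string is a union of $k\alpha$-strings. We may therefore assume that $k\alpha\notin\U$ for all integers $k\geq2$. For $\Pi=\{z_\alpha=1\}$ we then have $\kappa=2h_\alpha\neq0$, so $\partial_\tau^2\partial_\alpha F=0$ on $\Pi$. Put $\phi_\alpha(z)=\sum_\beta h_\beta(\alpha,\beta)e(z_\beta)$. By (\ref{L}), the coefficient of $q^n$ gives
\[
\sum_{r|n}r^{-2}\phi_\alpha(rz)=0\qquad(z_\alpha=1,\ n\geq1).
\]
Hence $\phi_\alpha(rz)=0$ for all $r\geq1$. Choose $z$ with $z_\alpha=1$ so general that $e(z_\beta)=e(z_{\beta'})$, for $\beta,\beta'\in\U$, holds only when $\beta-\beta'\in\Z\alpha$. Vandermonde's determinant shows that the sum over each $\alpha$-string vanishes.

\emph{Necessity of} (Q). Apply Lemma \ref{residue}, with the same $\Pi$, to $F$ and to the solution in Lemma \ref{modular}(a). It follows that $\tau^{-1}\partial_\alpha W$ is affine-linear on $\Pi$, and hence zero there. By homogeneity $\partial_\alpha W=0$ identically, and this holds for every $\alpha\in\U$. If $b\neq0$ were orthogonal to $\U$, then $\partial_b\partial_\alpha W\neq0$ by (\ref{ab}). So $\U$ spans $\h$, and $W=0$.

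\emph{Sufficiency.} Assume (Q), (S) and $G'''=(h^\vee)^2E_4/36$. On $z_\alpha=m$,
\[
\partial_\alpha F=-mu+\sum_\beta h_\beta(\alpha,\beta)f^{(1,0)}(z_\beta,\tau).
\]
Along an $\alpha$-string the arguments $z_\beta$ differ by integers, so the functions $f^{(1,0)}(z_\beta,\tau)$ differ by affine-linear terms. By (S) and Lemma \ref{residue}, $\Delta$ has no pole along $z_\alpha=m$. Every hyperplane $z_\alpha=m+n\tau$ is $SL_2(\Z)$-equivalent to one of these. By Lemma \ref{modular}(b), $\Delta$ is holomorphic everywhere.

A growth estimate now replaces the double periodicity used in \cite{S}. Fix $\tau$. By (\ref{ftrans}), $f^{(3-k,k)}(z,\tau)=O(|z|^{k+1})$ outside discs of any fixed radius about the lattice points. Take $v\in\h$ with all $v_\alpha\neq0$. The entire function $t\mapsto\Delta_w(tv,\tau)$ is $O(|t|^w)$ outside small discs about the points of finitely many lattices. If the radius is small, the components of the union of these discs have bounded diameter. By the maximum principle the estimate holds everywhere. Hence $\Delta_w$ is a polynomial in $z$ of degree at most $w$.

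As $q\to0$,
\[
f^{(3,0)}\to\tfrac i2\cot\pi z,\qquad f^{(2,1)}\to-\tfrac1{12},\qquad f^{(1,2)}\to0,\qquad f^{(0,3)}\to0 .
\]
So $\Delta_w$ tends to a polynomial which is bounded away from the hyperplanes $z_\alpha\in\Z$, that is, to a constant. By (\ref{D4}), the limit of $\Delta_4(a,b)$ is $\big((2h^\vee/12)^2-(h^\vee)^2/36\big)(a,b)=0$.

Take $w=2,3,4$ in turn. Once the earlier components vanish, Lemma \ref{modular}(b) shows that the coefficients of degree $d$ in $\Delta_w$ are modular forms of weight $w+d\leq8$. They are cusp forms if $d>0$ or $w=4$, and otherwise they have weight $2$ or $3$. In all cases they vanish.

Finally, (\ref{D4}) shows that no other value of $G'''$ gives a solution.
\end{proof}

\section{Examples of elliptic systems}\label{sec:ex}

We describe a system by the quadratic form $(z,z)$ and by the linear forms $z_\alpha$, listed up to sign. The multiplicities of coinciding vectors are added, and vectors of multiplicity zero are dropped. Two systems are \emph{equivalent} if they are related by a linear isomorphism and a rescaling $(z,z)\mapsto c(z,z)$, $h\mapsto c^2h$ that keeps the forms $z_\alpha$ fixed.

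\subsection{The two series}

For $k_i\in\C^*$ put $p_r=\sum k_iz_i^r$. Let $e_i$ be the vector corresponding to $z_i$, so that $(e_i,e_j)=\delta_{ij}/k_i$.

\emph{Series $A$.} Take $k_0+\dots+k_{N+1}=0$. Let $\h$ be the hyperplane $p_1=0$ modulo $(1,\dots,1)$, with $(z,z)=p_2$. The forms are $z_i-z_j$, with multiplicities $\frac12k_ik_j$. The pairs $\{e_i-e_l,e_j-e_l\}$ cancel in (S), and (Q) follows from
\begin{equation}\label{QA}
\sum_{i<j}k_ik_j(z_i-z_j)^4=p_0p_4-4p_1p_3+3p_2^2 .
\end{equation}
If some ratio $k_i/k_j$ is irrational, $\U$ lies in no lattice of rank $N$.

\emph{Series $BC$.} Take $k_1,\dots,k_N\in\C^*$, $s\in\C$ and $(z,z)=p_2$. Put
\begin{equation}\label{BC}
h_{e_i\pm e_j}=c\,k_ik_j,\qquad h_{2e_i}=\tfrac12c\,k_i(k_i+s),\qquad h_{e_i}=c\,rk_i .
\end{equation}
For $\alpha=e_i$ or $2e_i$, (S) holds by reflection symmetry. For $\alpha=e_i-e_j$ it is checked on the strings
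\begin{equation}\label{BCstrings}
\{e_i\pm e_l,\,e_j\pm e_l\},\qquad\{e_i,\,e_j\},\qquad\{2e_i,\,e_i+e_j,\,2e_j\}.
\end{equation}
Furthermore
\begin{equation}\label{QBC}
\sum h_\alpha z_\alpha^4=12c\,p_2^2+2c\,(2p_0+r+8s)\,p_4 .
\end{equation}
The series is defined by $c=\frac14$ and $r=-2p_0-8s$.

\subsection{The exceptional systems}

The root systems $E_6,E_7,E_8$, with $(\alpha,\alpha)=2$ and $h_\alpha=\frac16,\frac18,\frac1{12}$ respectively, are elliptic systems. So is the root system $F_4$, with long roots of norm $2$ and multiplicity $t\in\C$, and short roots of multiplicity $1-4t$. We call it $F_4(t)$. Here (S) follows from Weyl invariance, and (Q) from the absence of a basic invariant of degree four.

There are three further families, with $t\in\C^*$. In the table, indices run from $1$ to $3$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l}
&(z,z)&\text{forms and multiplicities}\\ \hline
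AB_4(t)&\sum x_i^2+\frac4ty^2&z_\alpha=x_i\pm x_j,\ \ x_i,\ \ 2y,\ \ y+\frac12(\pm x_1\pm x_2\pm x_3)\\
&&4t\,h_\alpha=t-1,\ \ 2(t+1),\ \ \frac{2(3-t)}t,\ \ 4\\ \hline
G_3(t)&\sum x_i^2+\frac3ty^2&z_\alpha=x_i-x_j,\ \ x_i,\ \ y,\ \ 2y,\ \ x_i\pm y\\
&(\sum x_i=0)&4t\,h_\alpha=t-1,\ \ 3(t+1),\ \ \frac{6(t+1)}t,\ \ \frac{3(2-t)}{2t},\ \ 3\\ \hline
A_{2,2}(t)&\sum x_i^2+t\sum y_i^2&z_\alpha=x_i-x_j,\ \ y_i-y_j,\ \ x_i+y_j\\
&(\sum x_i=\sum y_i=0)&6h_\alpha=2-t,\ \ t(2t-1),\ \ 3t
\end{array}
\]
Condition (Q) follows on expanding. Condition (S) holds by reflection symmetry, except for the last form in each list. For that form take $y+\frac12\sum x_i$, $x_1+y$ and $x_1+y_1$ respectively. Up to symmetry, the strings to be checked are the pairs $\{\beta,\beta-\alpha\}$ with
\begin{equation}\label{pairs}
\begin{array}{ll}
AB_4(t):&z_\beta=x_1+x_2,\ x_1,\ 2y;\\
G_3(t):&z_\beta=x_1-x_2,\ -x_2,\ y,\ 2y;\\
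A_{2,2}(t):&z_\beta=x_1-x_2,\ y_1-y_2,\ -x_2-y_2 .
\end{array}
\end{equation}
They give exactly the tabulated ratios. In all seven cases (S) holds for every listed $\alpha$, even when $h_\alpha=0$.

\subsection{Restrictions}

Put $v(z)=\sum h_\beta e(z_\beta)\beta$. By independence of characters, (S) holds for $\alpha$ if and only if
\begin{equation}\label{tangent}
(v(z),\alpha)=0\quad\text{whenever }z_\alpha\in\Z .
\end{equation}
Let $\h'$ be the common kernel of some of the listed forms $z_\alpha$, and suppose that the bilinear form is non-degenerate on $\h'\neq0$. By (\ref{tangent}), $v(z)\in\h'$ for $z\in\h'$. So the non-zero restrictions of the listed forms to $\h'$ again satisfy (\ref{tangent}) and (Q). The resulting elliptic system is called a \emph{restriction}. We allow $\h'=\h$.

\begin{thm}\label{class}
Up to equivalence, the elliptic systems of any rank $N\geq1$ are exactly:
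\begin{itemize}
\item the members of series $A$;
\item the members of series $BC$;
\item the restrictions of $E_6$, $E_7$, $E_8$, $F_4(t)$, $AB_4(t)$, $A_{2,2}(t)$ and $G_3(t)$.
\end{itemize}
\end{thm}

The three classes overlap. The next two sections prove that the list is complete.

\section{The structure of elliptic systems}

Fix an elliptic system. Its vectors will be called roots. They generate a free abelian group $\Lambda\subset\h$, whose rank may exceed $N$. Order $\Lambda$ by an additive embedding in $\mathbb R$.

\subsection{Triangles and tetrahedra}

For $\alpha\in\U$ and $\beta\in\Lambda$ put
\[
t_\alpha(\beta)=\sum_{k\geq1}h_{\beta+k\alpha}(\alpha,\beta+k\alpha),\qquad T(\alpha,\beta)=h_\alpha t_\alpha(\beta).
\]
Put $T(\alpha,\beta)=0$ if $\alpha\notin\U$. By (S) these functions have finite support, and
\begin{gather}
T(\alpha,\beta)=T(-\alpha,-\beta)=T(\alpha,-\alpha-\beta),\label{T1}\\
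T(\alpha,-\beta)-T(\alpha,\beta)=h_\alpha h_\beta(\alpha,\beta).\label{T2}
\end{gather}
The function $T$ plays the part of the squared structure constants of a Lie algebra.

\begin{lem}\label{triangle}
If $\alpha$, $\beta$ and $\alpha+\beta$ are non-zero, then $T(\alpha,\beta)$ is a symmetric function of the triple $(\alpha,\beta,-\alpha-\beta)$. It therefore vanishes unless all three vectors are roots.
\end{lem}

\begin{proof}
By (\ref{T1}), each member of the triple, used as the first argument, gives one value. Among the finitely many triples whose values disagree, choose one with the largest member in absolute value. Write it, up to sign, as $(\gamma,-\alpha,-\beta)$ with $\alpha,\beta>0$. By (\ref{T1}) and (\ref{T2}),
\[
T(\gamma,-\alpha)-T(-\alpha,\gamma)=T(\gamma,\alpha)-T(\alpha,\gamma).
\]
The right side vanishes, since $\gamma+\alpha>\gamma$. The same holds for $\beta$, a contradiction.
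\end{proof}

Call $\gamma=\alpha+\beta$ a \emph{decomposition} if the three vectors are non-zero and $T(\alpha,\beta)\neq0$. By (\ref{T2}), if $\alpha\neq\pm\beta$ are non-orthogonal roots, then $\alpha+\beta$ or $\alpha+(-\beta)$ is a decomposition. In particular, for roots $\alpha\neq\pm\beta$,
\begin{equation}
\alpha+\beta\notin\U\ \text{ and }\ \alpha-\beta\notin\U\quad\Longrightarrow\quad(\alpha,\beta)=0.\tag{O}
\end{equation}

\begin{lem}\label{exchange}
Let $\gamma=\alpha+\beta=\alpha'+\beta'$ be decompositions with $\{\alpha,\beta\}\neq\{\alpha',\beta'\}$. After interchanging $\alpha'$ and $\beta'$ if necessary, there are decompositions $\alpha=\alpha'+\epsilon$ and $\beta'=\beta+\epsilon$.
\end{lem}

\begin{proof}
For distinct points of $\Lambda$ write $T[p,q,r]=T(q-p,r-q)$. If $q-p\in\U$, write $t[p,q]=t_{q-p}(p)$. Both functions are symmetric and even, and $T[0,p,q]=h_{q-p}t[p,q]$.

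\emph{Step 1.} We construct a finitely supported function $S$, on triples of points whose differences are roots, such that
\begin{equation}\label{Seq}
S[p,q,r]+S[q,p,p+q-r]=t[p,q],
\end{equation}
and likewise for the other two sides. Fix roots $a,b,a+b$. In the group ring $\C[\Lambda]$ put $x=e^a$, $y=e^b$, $t_a=\sum t_a(p)e^p$, and
\[
s=\sum S[p,p+a,p+a+b]\,e^p,\qquad s'=\sum S[p+a+b,p+b,p]\,e^p .
\]
The conditions on $S$ become
\begin{equation}\label{three}
t_a=s+ys',\qquad t_b=xs+s',\qquad t_{a+b}=s+s'.
\end{equation}
Since $(x-1)t_a=\sum h_p(a,p)e^p$ is linear in $a$, we have
\begin{equation}\label{lin}
(x-1)t_a+(y-1)t_b=(xy-1)t_{a+b}.
\end{equation}
So $t_b=t_{a+b}$ on every component of $\{x=1\}\subset\mathrm{Hom}(\Lambda,\C^*)$ on which $y\not\equiv1$. If $y\equiv1$ on a component, then $b=ca$ with $c\in\mathbb Q$. Near that component $x=e^\xi$, $y=e^{c\xi}$ and $t_b=c\,\frac{e^\xi-1}{e^{c\xi}-1}\,t_a$. Thus $t_b=t_a$ on it, and similarly $t_{a+b}=t_a$.

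Hence $s=(t_b-t_{a+b})/(x-1)$ and $s'=t_{a+b}-s$ lie in $\C[\Lambda]$. By (\ref{lin}) they solve (\ref{three}). The solution is unique, so $S$ is symmetric and even.

\emph{Step 2.} For a quadruple $P=(p_0,p_1,p_2,p_3)$ put
\[
U_3(P)=T[p_0,p_1,p_2]\,S[p_0-p_3,\,p_1-p_3,\,p_2-p_3],
\]
read as zero if the first factor vanishes. Define $U_0,U_1,U_2$ in the same way from the other faces. Suppose that the points are distinct. The \emph{flip} $P'$ at the edge $p_0p_1$ replaces $p_2$ by $p_0+p_1-p_2$. Up to a point reflection, this is the same as replacing $p_3$ by $p_0+p_1-p_3$. So (\ref{Seq}) gives
\begin{equation}\label{flip}
U_3(P)+U_3(P')=\frac{T[p_0,p_1,p_2]\,T[p_0,p_1,p_3]}{h_{p_1-p_0}}=U_2(P)+U_2(P'),
\end{equation}
where all terms are read as zero if $p_1-p_0\notin\U$.

Call $P$ \emph{bad} if its points are distinct and the four $U_i(P)$ are not all equal. Up to translation there are finitely many bad quadruples. If $U_2(P)\neq U_3(P)$, then $U_2(P')\neq U_3(P')$. This forces the last two points of $P'$ to be distinct, so $P'$ is bad.

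Suppose that bad quadruples exist, and consider those of maximal diameter. Write one as $p_0<p_1<p_2<p_3$, with consecutive gaps $(a,b,c)$. The flips at $p_0p_1$ and $p_2p_3$ increase the diameter, so $U_2=U_3\neq U_0=U_1$. The flips at $p_0p_2$, $p_1p_3$ and $p_0p_3$ are therefore bad. The first two give the gaps $(b,a,c)$ and $(a,c,b)$, so the gaps can be permuted freely. Arrange that $a\leq c\leq b$. The third flip then gives $(a,c-a,a+b)$. Thus the largest gap can always be increased, which contradicts finiteness.

\emph{Step 3.} Apply (\ref{flip}) to $P=(0,\gamma,\alpha',\alpha)$ and $P'=(0,\gamma,\beta',\alpha)$. One of them, say $P$, has $U_3\neq0$. By Step 2 all the $U_i(P)$ are non-zero, so $T$ is non-zero on all four faces of $P$. Take $\epsilon=\alpha-\alpha'$.
\end{proof}

\subsection{Alcoves}

Let $\tilde\Lambda$ be the abelian group generated by symbols $[\alpha]$, $\alpha\in\U$, subject to $[-\alpha]=-[\alpha]$ and to $[\gamma]=[\alpha]+[\beta]$ for each decomposition. It maps onto $\Lambda$, and we regard $\U$ as a subset of it.

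An \emph{affine root} is an element $\alpha+k\delta$ of $\tilde\Lambda\oplus\Z\delta$ with $\alpha\in\U$. It is an affine function on $\mathrm{Hom}(\tilde\Lambda,\mathbb R)$, with $\delta=1$. The zero sets of the affine roots cut this space into \emph{alcoves}, and those of the roots cut it into \emph{chambers}. We pull back the bilinear form, with $\delta$ in its radical.

Fix a point $x$ of an alcove. Let $\fr\alpha\in(0,1)$ be the fractional part of $x(\alpha)$, and let $\hat\alpha$ be the affine root over $\alpha$ with this value at $x$. A decomposition $\gamma=\alpha+\beta$ is a \emph{splitting} if $\fr\gamma=\fr\alpha+\fr\beta$. If $\gamma$ has no splitting, we call $\gamma$ and $\hat\gamma$ \emph{simple}.

\begin{prop}\label{alcove}\
\begin{itemize}
\item[(a)] The simple affine roots $a_0,\dots,a_n$ form a $\Z$-basis of $\tilde\Lambda\oplus\Z\delta$. Every affine root has coefficients of one sign, and $\delta=\sum m_ia_i$ with all $m_i\geq1$.
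\item[(b)] Every non-simple root has a splitting with a simple summand.
\end{itemize}
\end{prop}

\begin{proof}
(a) Repeated splitting writes a root $\gamma$ as a formal sum $\pi(\gamma)$ of simple roots. We show that $\pi(\gamma)$ is well defined by induction on $\fr\gamma$, as in the diamond lemma. Given two different splittings, apply Lemma \ref{exchange}. Since $\epsilon$ is a root, $\fr\alpha\neq\fr{\alpha'}$, and by symmetry we may take $\fr\alpha>\fr{\alpha'}$. Then $\alpha=\alpha'+\epsilon$ and $\beta'=\beta+\epsilon$ are splittings, and both splittings of $\gamma$ give $\pi(\alpha')+\pi(\epsilon)+\pi(\beta)$.

Let $\alpha+\beta+\gamma=0$ be roots with $T(\alpha,\beta)\neq0$. After a change of sign, $\fr\alpha+\fr\beta+\fr\gamma=1$. Then $\pi(\gamma)+\pi(-\gamma)=\pi(\alpha)+\pi(\beta)+\pi(\gamma)$, and likewise for $\alpha$ and $\beta$. By Lemma \ref{connected}, the sum $\pi(\gamma)+\pi(-\gamma)$ is the same for all roots. Sending $\delta$ to this sum and $\hat\gamma$ to $\pi(\gamma)$ respects the defining relations. It gives an inverse to the natural map from the free abelian group on the simple roots.

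(b) Choose a splitting $\gamma=\alpha+\beta$ with $\fr\alpha$ minimal. Suppose that $\alpha=\alpha_1+\alpha_2$ is a splitting. Lemma \ref{exchange}, applied to $\alpha=\gamma+(-\beta)=\alpha_1+\alpha_2$, gives a splitting of $\gamma$ with a summand $\alpha_1$ or $\alpha_2$. This contradicts minimality.
\end{proof}

Taking $x$ near the origin shows that every chamber is simplicial, and that its simple roots form a $\Z$-basis of $\tilde\Lambda$. By (b), the roots on any line in $\tilde\Lambda$ are $\pm a,\pm2a,\dots,\pm ka$ with $a$ primitive.

Now let $n\geq2$. Suppose that a simple root $a$ does not occur in $\hat\beta$. Then $\hat\beta-\hat a$ is not an affine root, so (\ref{T2}) gives
\begin{equation}\label{edge}
T(a,\beta)=-h_ah_\beta(a,\beta).
\end{equation}
In particular, for distinct simple affine roots, $a+b$ is an affine root if and only if $(a,b)\neq0$. Join $a$ and $b$ in this case, to form the \emph{graph} of the alcove. By (b) and (\ref{edge}), every $\hat\gamma$ has connected support. Applied to the affine roots $\delta-a_i$, this shows that the graph is connected.

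\begin{prop}\label{dichotomy}
Either $\U\subset\tilde\Lambda$ is the root system $A_n$ with $n\geq2$, or $\tilde\Lambda=\Lambda$ is a lattice of rank $N$.
\end{prop}

\begin{proof}
The case $n=1$ is clear, so let $n\geq2$. Write $\delta=\sum m_aa$. Up to translation there are finitely many alcoves, and we choose one with $\sum m_a$ maximal.

By Proposition \ref{alcove}(a), the alcove across the wall $a=0$ has simple affine roots $-a$ and $b+n_{ab}a$, for $b\neq a$. Here $n_{ab}$ is the largest $k$ for which $b+ka$ is an affine root. The only coefficient of $\delta$ that changes is $m_a$, which becomes $\sum_bn_{ab}m_b-m_a$. By maximality,
\begin{equation}\label{concave}
2m_a\geq\sum_{b\neq a}n_{ab}m_b .
\end{equation}

Suppose that the graph contains a cycle. We argue as for Cartan matrices of affine type. Summing (\ref{concave}) along the cycle gives equality throughout. So the cycle is the whole graph and the $m_a$ are equal, hence equal to $1$. Since $\hat\alpha+\widehat{-\alpha}=\delta$, every $\hat\alpha$ is the sum over a proper arc of the cycle. All such sums occur, by (\ref{edge}). This is $A_n$.

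Otherwise the graph is a tree. If $\sum y_am_aa$ is in the radical of the form, then $\sum_bm_b(a,b)(y_b-y_a)=0$ for each $a$. Removing leaves one at a time shows that $y$ is constant. So the form is non-degenerate on $\tilde\Lambda\otimes\C$, and the surjection $\tilde\Lambda\otimes\C\to\h$ is an isomorphism.
\end{proof}

\subsection{Multiples and multiplicities}

In this subsection $\tilde\Lambda=\Lambda$ has rank $N\geq2$.

\begin{lem}\label{multiples}
Let $a,b$ be simple roots of a chamber with $n_{ab}>0$. If $ka\in\U$ with $k>0$, then $k\leq n_{ab}$ and $2k\leq n_{ab}+2$.
\end{lem}

\begin{proof}
The vectors $b+ja$ with $0\leq j\leq n_{ab}$ are roots, by Proposition \ref{alcove}(b). The root $b$ is not orthogonal to $a$, and at most one of the others is. By (S), the $ka$-string through $b$ has a second element, and at most one of the $k$ strings into which these roots fall is a singleton.
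\end{proof}

The numbers $n_{ab}$ of a chamber depend only on the primitive roots. In particular, a root has no proper multiples if it lies in a plane whose primitive roots form a system $A_2$.

Let $\HH$ be the vector space of even functions on $\U$, possibly with zeros, which satisfy (S) for all $\alpha\in\U$. Call two roots \emph{linked} if they make up a whole $\alpha$-string and are not both orthogonal to $\alpha$. Since $h\in\HH$, neither is then orthogonal to $\alpha$. So an element of $\HH$ vanishes on both or on neither.

\begin{lem}\label{unique}
If $h'\in\HH$ vanishes on all multiples of the simple roots of an alcove, then $h'=0$.
\end{lem}

\begin{proof}
Otherwise choose $\gamma$ with $h'_\gamma\neq0$ and $\fr\gamma$ minimal. Take a splitting $\gamma=a+\beta$ with $a$ simple. Then $\hat a$ and $\hat\beta$ are linearly independent. Form $T_c$ from $h+ch'$; Lemma \ref{triangle} used only (S), so it applies. For roots $\mu,\nu$ with $\hat\mu,\hat\nu$ independent and $\fr\mu\leq\fr\nu<\fr\gamma$,
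\[
T_c(\mu,\nu)=T_c(\mu,\nu-\mu)-h_\mu h_\nu(\mu,\nu).
\]
The first term on the right vanishes unless $\nu-\mu$ is a root. By induction on $\fr\mu+\fr\nu$, the left side does not depend on $c$. Hence $T_c(a,\beta)\neq0$ for all $c$. But it vanishes when $h_\gamma+ch'_\gamma=0$.
\end{proof}

\section{Proof of the classification}

In each case we determine $\U$, then the bilinear form, then the multiplicities. Constant factors can be ignored, by (Q) and the definition of equivalence.

\subsection{Type $A$}

Suppose that $\U=\{e_i-e_j\}\subset\tilde\Lambda$ is $A_n$, with $n\geq2$. The graph of an alcove is a cycle. So the form is induced by $(e_i,e_j)=\delta_{ij}/k_i$, where the $-1/k_i$ are the products of adjacent simple roots. For distinct $i,j,l$, (\ref{T2}) gives $T(e_i-e_j,e_j-e_l)=h_{e_i-e_j}h_{e_j-e_l}/k_j$. By Lemma \ref{triangle}, $h_{e_i-e_j}$ is proportional to $k_ik_j$. The space $\h$ is the hyperplane $p_1=0$ modulo its radical. If $p_0=0$, this is series $A$.

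If $p_0\neq0$, then $N=n$, and (Q) and (\ref{QA}) make $p_4$ a multiple of $p_2^2$. For $n\geq3$, differentiating along $e_0-e_1$ and $e_2-e_3$ and using (\ref{ab}) gives $p_4=0$, which is false.

For $n=2$, let $v_1,v_2,v_3$ span the kernels of the three forms. By (Q), $\partial_{v_1}\partial_{v_2}\partial_{v_3}$ annihilates $(z,z)^2$. In coordinates with $(z,z)=xy$, this operator is therefore $a\partial_x^3+b\partial_y^3$, with $ab\neq0$. So a rotation of order three permutes the kernels, and we have the ordinary root system $A_2$. It lies in series $BC$, with $k_1=3k_2$ and $s=-k_2$.

From now on $\U$ is not of this type, so $\tilde\Lambda=\Lambda$ has rank $N$.

\subsection{Type $BC$}\label{sec:BC}

Suppose that $N\geq2$ and $\{\pm e_i\pm e_j\}\subset\U\subset BC_N$, with the $e_i$ mutually orthogonal. If $N=2$, suppose also that $2e_1\in\U$, so that $h_{e_1+e_2}=h_{e_1-e_2}$. Put $k_i=1/(e_i,e_i)$. The strings (\ref{BCstrings}), with all choices of signs, force (\ref{BC}). Since $p_4$ and $p_2^2$ are independent, (\ref{QBC}) shows that the system is in series $BC$.

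\subsection{The case $N=1$}\label{sec:one}

Here $\U=\{\pm1,\dots,\pm M\}$. By (S), the non-zero Laurent polynomial $\psi(\xi)=\sum_{|k|\leq M}kh_k\xi^k$ vanishes at every root of unity of order at most $M$. There are at least $3M-6$ roots of unity of order dividing $M$, $M-1$ or $M-2$. So $3M-6\leq2M$, and $M\leq6$.

Write $\psi=(\xi-\xi^{-1})P(\xi+\xi^{-1})$, with $\deg P<M$. For $M=1,\dots,6$ the polynomial $P$ has $0,0,1,2,4,5$ prescribed zeros, so the solution spaces have dimensions $1,2,2,2,1,1$. Series $BC$ accounts for $M\leq2$. The restrictions of $F_4(t)$ to the fundamental coweights with marks $3$ and $4$ account for $M=3,4$. Those of $E_8$ with marks $5$ and $6$ account for $M=5,6$.

\subsection{The case $N=2$}

Choose roots $\theta_1,\theta_2$ with $|\det(\theta_1,\theta_2)|$ maximal. A \emph{class} means a coset of $\Z\theta_1+\Z\theta_2$ in $\Lambda$. We use repeatedly that no root is orthogonal to two independent vectors.

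\medskip
\noindent\emph{The hexagonal case.} Suppose that the choice can be made so that $\theta_3=-\theta_1-\theta_2$ is a root. By maximality, $\U$ lies in the hexagon with vertices $\pm\theta_i$. Adjacent vertices are linked, so $(\theta_i,\theta_j)\neq0$.

Let $0<t<1$. A root $\theta_1+t\theta_3$ on the boundary is alone in its $\theta_3$-string, so it is orthogonal to $\theta_3$. Its $\theta_1$-string then contains $t\theta_3$. Conversely, if $t\theta_3$ is a root, its $\theta_1$- and $\theta_2$-strings show that $\theta_1+t\theta_3$ and $\theta_1+(1-t)\theta_3$ are roots. Both are orthogonal to $\theta_3$, so $t=\frac12$. Thus the non-zero classes of roots on the sides and long diagonals are among the classes $\mu_i$ of $\frac12\theta_i$.

Let $\beta$ be a root inside the triangle with vertices $0,\theta_1,-\theta_2$. It is orthogonal to $\theta_3$ by (O). Hence $\beta-\theta_1$ and $\beta+\theta_2$ are roots, and by (O) they are orthogonal to $\theta_2$ and $\theta_1$ respectively. So $\beta$ is the orthocentre of the triangle, and at most one further pair of classes $\pm\nu$ occurs. Whenever a class occurs, all its non-zero points in the hexagon are roots, and up to sign they are connected by links. There are three possibilities besides $A_2$.
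\begin{itemize}
\item Only $\pm\nu$ occur. If $3\nu\neq0$, the function equal to $0,\pm1$ on the classes $0,\pm\nu$ is additive on decompositions. It would be a non-zero homomorphism $\Lambda\to\Z$ killing $\theta_1$ and $\theta_2$, which is impossible. So $\beta$ is the centroid and $\U=G_2$.
\item Only classes $\mu_i$ occur. One such class gives $B_2\cup\{\pm2e_1\}$, to which Section \ref{sec:BC} applies. Two force the third, by (O). The three classes are then connected by the links $\{\frac12\theta_i,\frac12\theta_j\}$.
\item Both $\nu$ and, say, $\mu_3$ occur. Since $(\beta-\theta_1,\theta_3)\neq0$, the class $\nu+\mu_3$ occurs, and it can only be $-\nu$. So $\beta=\frac14(\theta_1-\theta_2)$, and no other $\mu_i$ occurs. The $(\beta-\theta_1)$-string through $\theta_3$ has one root of each of the three kinds, and gives a non-trivial relation between their multiplicities.
\end{itemize}
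In the three configurations not covered by Section \ref{sec:BC}, the orthogonality relations fix the form, and $\dim\HH\leq2$. They are the restrictions of $F_4$ along its subdiagrams $\tilde A_2$, $A_2$ and $A_1\times\tilde A_1$. The long and short roots of $F_4$ give independent elements of $\HH$, so the system is a restriction of $F_4(t)$.

\medskip
\noindent\emph{The rectangular case.} Otherwise every pair of maximal determinant is orthogonal, by (O). Take coordinates along $\theta_1$ and $\theta_2$, scaled so that each maps $\Lambda$ onto $\Z$. Then
\[
\theta_1=(M_1,0),\qquad\theta_2=(0,M_2),\qquad\Lambda=\{(i,j):j\equiv ki\bmod d\},
\]
where $k$ is prime to $d$ and $d$ divides $M_1$ and $M_2$. Assume that $M_1\geq M_2$. All roots other than $\pm\theta_1,\pm\theta_2$ lie in the open rectangle $|i|<M_1$, $|j|<M_2$. Rows and columns below refer to the non-zero lattice points of this rectangle.

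The $\theta_1$- and $\theta_2$-strings show that if one point of a class in the rectangle is a root, then all are, and they are connected by links. Apply Proposition \ref{alcove}(b) to chambers with a simple root on an axis. It shows that both axes are full and that every other row and column contains a root. By (\ref{tangent}), $\sum ih_{(i,j)}\xi^i$ vanishes at all roots of unity of order at most $M_1$. Its leading coefficient is $M_1h_{\theta_1}$, so $M_1\leq6$ as in Section \ref{sec:one}.

A row containing a root $\beta$ off the axes is full. Indeed, let $\beta'$ be a root on the horizontal axis inside the rectangle. Within their classes we can choose $\beta,\beta'$ with first coordinates differing by at least $M_1$. Then $\beta-\beta'\notin\U$ and $(\beta,\beta')\neq0$, so $\beta+\beta'\in\U$. The same holds for columns.

Let $d=1$. Some root is off the axes, so the whole rectangle is full and $M_2\geq2$. By (O), the root $(M_1-1,M_2-1)$ is orthogonal to $(-i,M_2-1)$ for $2\leq i\leq M_1-1$, except possibly when $M_2=2$ and $i=M_1-1$. Hence $(M_1,M_2)$ is $(2,2)$, $(3,2)$, $(4,2)$ or $(3,3)$.

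Let $d>1$. The rows with $d\nmid j$ are full. The two ends of the row $j=M_2-1$ give $(2M_1-d)(M_2-1)\leq M_1M_2$. So $M_1=d$ or $M_2\leq3$. In both cases $M_2=d$, and the rectangle is full. Up to reflection $k=1$, or $d=5$ and $k=2$. If $k=1$ and $d\geq5$, then $(d-1,d-1)$ would be orthogonal to both $(-2,d-2)$ and $(-3,d-3)$, which is impossible.

The cases with $M_1=M_2=2$ fall under Section \ref{sec:BC}. Nine remain. In the table, $E_n[i,j]$ is the restriction to the plane spanned by the fundamental coweights $i$ and $j$, in Bourbaki's numbering.
\[
\begin{array}{c|c|c|l}
(d;M_1,M_2)&\text{orthogonal by (O)}&\text{directions}&\text{restriction with these vectors}\\ \hline
(1;3,2)&&(2,1)&G_3(t),\ x_1=x_2\\
(2;4,2)&&(3,1)&AB_4(t),\ x_1=x_2=x_3\\
(3;3,3)&&&A_{2,2}(t),\ x_1=x_2,\ y_1=y_2\\
(1;4,2)&(3,1),(-2,1)&(3,1),(2,1)&E_8[4,8]\\
(1;3,3)&(2,2),(-2,2)&(2,2)&E_8[4,7]\\
(2;6,2)&(5,1),(-3,1)&(5,1)&E_8[5,8]\\
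(3;6,3)&(5,2),(-4,2)&(5,2)&E_8[5,7]\\
(4;4,4)&(3,3),(-2,2)&(3,3)&E_7[4,7]\\
(5;5,5)&(4,3),(-3,4)&&E_8[2,5]
\end{array}
\]
In the first three rows, every non-degenerate diagonal form occurs for some $t$. In the others, the second column fixes the form.

It remains to see that $\dim\HH=1$. Each class off the axes, except that of $\frac12(\theta_1+\theta_2)$, contains a root $\beta=(i,j)$ with $i>0$ and $2|j|\geq M_2$, and $\{\theta_1,\theta_1-\beta\}$ is then a link. The same holds for $\theta_2$. The strings in the directions of the third column link the remaining classes to these. So $\dim\HH=1$, and the system is the one in the last column.

\subsection{The case $N\geq3$}

By Proposition \ref{alcove}, the primitive roots form a crystallographic arrangement in the sense of \cite{C}. It is irreducible by (O) and Lemma \ref{connected}.

Number the nodes of the affine diagram of $\Gamma=E_6,E_7,E_8$ as in Bourbaki, with affine node $0$. For a set $J$ of nodes, let $(\Gamma,J)$ be the set of non-zero restrictions of the roots to the common kernel of the finite parts of the $\alpha_j$, $j\in J$. Below, the marks outside $J$ are coprime. So $J$ is conjugate to a subdiagram of the finite diagram, and the images $\bar\alpha_i$, $i\notin J$, are the simple affine roots of an alcove of $(\Gamma,J)$.

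\begin{thm}[{\cite[Theorem 1.1]{CH}, \cite{C}, \cite[Remark 4.2, Table 1 and \S5.3]{CM}}]\label{CH}
The root set of an irreducible crystallographic arrangement of rank $N\geq3$ is one of the following.
\begin{itemize}
\item[(a)] $A_N$, $B_N$, or $D_N\cup\{\pm2e_i:i\in I\}$ with $I\subset\{1,\dots,N\}$.
\item[(b)] One of $38$ sets of rank three. Each contains a vector $\alpha$ and three independent vectors $\beta$ with the following property. Every $\alpha\pm\beta$ is either proportional to no vector of the set, or a proper multiple of a vector lying in a plane of type $A_2$.
\item[(c)] The set of primitive vectors of one of $36$ restrictions $(\Gamma,J)$.
\end{itemize}
\end{thm}

We use the following representatives in (c), sorted by the graph of the alcove.
\[
\begin{array}{l|l}
\text{stars}&E_6:\ \emptyset,\ 1,\ 16,\ 016;\qquad E_7:\ \emptyset,\ 1,\ 17,\ 67,\ 157,\ 167,\ 0157;\\
&E_8:\ \emptyset,\ 1,\ 18,\ 78,\ 168,\ 178,\ 678,\ 0157,\ 0568,\ 1578,\ 1678,\ 5678,\\
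&\phantom{E_8:}\ \ 01568,\ 01578,\ 01678\\ \hline
\text{paths}&E_6:\ 02,\ 012;\qquad E_7:\ 567,\ 1567;\qquad E_8:\ 01268,\ 01378\\ \hline
\text{others}&E_8:\ J\text{ of type }A_5,\ D_4,\ D_4A_1,\ D_5
\end{array}
\]

Case (b) cannot occur. By Lemma \ref{multiples} and (O), the root $\alpha$ would be orthogonal to $\h$. This is the argument of \cite{CM}, and it needs only non-degeneracy.

In case (a), Lemma \ref{multiples} shows that $A_N$ (including $D_3$) has no multiples, so it has been dealt with. In the other sets the vectors $e_i\pm e_j$ have no multiples. By (O), roots involving disjoint sets of the $e_i$ are orthogonal, provided that they involve at least three of the $e_i$ in all. This makes the $e_i$ mutually orthogonal, unless $N=3$ and $|I|=1$.

In that case $\U=\{\pm2\epsilon_i,\ \pm\epsilon_1\pm\epsilon_2\pm\epsilon_3\}$, where $\epsilon_1=e_1$ and $\epsilon_{2,3}=\frac12(e_2\pm e_3)$ are mutually orthogonal. By (S) the last eight roots have equal multiplicities. The mixed terms in (Q) then show that the $\epsilon_i$ have equal norms, so the $e_i$ are again orthogonal. Finally, (O) applied to $ke_i$ and $e_j-e_i$ shows that $ke_i\in\U$ only for $|k|\leq2$. So Section \ref{sec:BC} applies.

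It remains to treat (c). Put $\R=(\Gamma,J)$.

\medskip
\noindent\emph{Step 1: $\U\subset\R$, unless $J$ has type $D_5$.}
Let $a$ be a primitive root. It is simple for some chamber. After conjugation, $J$ lies in the finite diagram and $a=\bar\alpha_i$. Let $K$ be the component of $J\cup\{i\}$ containing $i$, and let $k$ be the coefficient of $\alpha_i$ in the highest root of $K$. The positive multiples of $a$ in $\R$ are $a,\dots,ka$.

The set $J\cup\{i\}$ omits at least two nodes of the finite diagram, and we may replace it by any conjugate subdiagram. For a node $j$ adjacent to $K$, put $b=\bar\alpha_j$. Then $n_{ab}$ is the largest coefficient of $\alpha_i$ in a root of $K\cup\{j\}$ containing $\alpha_j$ once. We apply Lemma \ref{multiples}.
\begin{itemize}
\item $K$ has type $A$. A node $j$ attached to an end of $K$ gives $n_{ab}=1$. Such a node exists unless $K$ joins two leaves of $\Gamma$. The path $24567$ in $E_7$ does not arise from our representatives. In the other such cases $J\cup\{i\}$ has type $A_4$, $A_4A_1$, $A_4A_1^2$, $A_4A_2$ or $A_6$. Each is a single conjugacy class, and $K$ can be moved to the nodes with the largest numbers.
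\item $K=D_r=\{2,\dots,r+1\}$, with $r=4,5,6$. Taking $j=r+2$ gives $n_{ab}=1$ for $i=2,3$, and $n_{ab}=2$ for $4\leq i\leq r$. Taking $j=1$ gives $n_{ab}=1$ for $i=r+1$.
\item $K=E_6$. Taking $j=7$ gives $n_{ab}=2,2,3,4,3,2$ for $i=1,\dots,6$. The resulting bounds are $2,2,2,3,2,2$, while $k=1,2,2,3,2,1$.
\end{itemize}
The bound equals $k$, except when $K=E_6$ and $J$ has type $D_5$.

\medskip
\noindent\emph{Step 2: $\U=\R$ for stars and paths.}
We must show that $ka\in\U$ when $k\geq2$. In each case the table gives a node $j$ and a primitive root $\gamma$. It has the form $pb+qa$ plus simple roots not joined to $b$. Here $\bar\theta(\cdot)$ denotes the image of the highest root.
\[
\begin{array}{c|c|c|c|c}
K&i&j&\gamma&(p,q)\\ \hline
D_4,D_5,D_6&4&1&\bar\theta(E_6)&(1,3)\\
D_5\subset E_7&5&7&\bar\theta(E_7)&(1,3)\\
D_5,D_6\subset E_8&5&1&\bar\theta(E_8)&(2,5)\\
E_6&3,4,5&7&b+(k+1)a&(1,k+1)
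\end{array}
\]
In each row $b+ka$ is a primitive root, and none of $2b+ka$, $\gamma+b$, $\gamma-b$ lies in $\R$. If $ka\notin\U$, then (O) makes $b$ orthogonal to $b+ka$ and to $pb+qa$. Since $q\neq kp$, this gives $(a,b)=0$, which is false.

\medskip
\noindent\emph{Step 3: the form for stars and paths.}
Return to the listed alcove, and put $p_{ab}=-(a,b)$ for each edge of its graph. These numbers determine the form, because $(a,\delta)=0$ reads
\begin{equation}\label{null}
m_a(a,a)=\sum_bm_bp_{ab}.
\end{equation}
Let $b,c$ be neighbours of $a$, and suppose that the component of $J\cup\{a,b,c\}$ containing them has type $A$. Then (O) applies to $a+b$ and $a+c$, so
\begin{equation}\label{chain}
(a,a)=p_{ab}+p_{ac}.
\end{equation}
This holds at every node $a\neq\bar\alpha_4$ with two neighbours. With (\ref{null}) it gives $(m_b-m_a)p_{ab}=(m_a-m_c)p_{ac}$. The marks decrease strictly along each leg of the affine diagram, so the first edge of a leg determines the others.

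Now let $a=\bar\alpha_4$. In a star its neighbours are $b=\bar\alpha_2$, $c=\bar\alpha_3$ and a third node $d$. Equation (\ref{chain}) applies to the pairs $b,d$ and $c,d$. With (\ref{null}) it gives
\[
p_{ab}=p_{ac},\qquad(m_a-m_d)p_{ad}=(m_b+m_c-m_a)p_{ab}.
\]
So the form is unique up to scale, and is the one induced from $\Gamma$.

For a path there are two legs, so the possible forms lie in a space of dimension two. The four paths from $E_6$ and $E_7$ give the vectors of $A_{2,2}(t)$, of $AB_4(t)$, and of their restrictions to $x_1=x_2$. Up to scale, these families supply every non-degenerate form in that space.

For $J=01268$ and $J=01378$ in $E_8$, (O) makes $a$ orthogonal to
\[
2a+2\bar\alpha_3+\bar\alpha_5\qquad\text{and}\qquad3a+2\bar\alpha_2+2\bar\alpha_5+\bar\alpha_6
\]
respectively. With (\ref{null}), this makes the values on the two edges at $a$ equal. The form is then the one induced from $E_8$.

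\medskip
\noindent\emph{Step 4: the multiplicities for stars and paths.}
For each edge $ab$, the component of $J\cup\{a,b\}$ containing it has type $A$. So $a$ and $b$ have no proper multiples, and $\{a,a+b\}$ and $\{b,a+b\}$ are links. An element of $\HH$ that vanishes on one simple root therefore vanishes on all of them. By Lemma \ref{unique}, $\dim\HH=1$. So the system is the restriction found in Step 3.

\medskip
\noindent\emph{Step 5: the four other cases.}
Extend $h$ by zero to $\R$.

For $J$ of type $A_5$, $\R$ is the list of vectors of $G_3(t)$, of which only $2y$ is not primitive. By (O), $x_1-x_2$ is orthogonal to $x_3$ and to $y$, and likewise after permuting the indices. So the form is that of some $G_3(t)$. The strings in the directions $x_i-x_j$ and $y$ make $h$ constant on each of the five kinds of vector. The strings (\ref{pairs}) then determine $h$ up to scale.

For $J$ of type $D_4$, $\R$ is the root system $F_4$. Applying (O) to the long roots fixes the form. The strings in long directions make $h$ constant on the long roots and on each of the three sets of eight short roots. The links between short roots make the last three values equal. This is $F_4(t)$.

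For $J$ of type $D_4A_1$ or $D_5$, $\R$ is one of the two restrictions of $F_4$ of rank three:
\[
\pm\{e_i,\ 2e_i,\ e_i\pm e_j,\ e_1\pm e_2\pm e_3\},\qquad\pm\{e_i,\ e_i\pm e_j,\ \tfrac12(e_1\pm e_2\pm e_3)\}.
\]
By (O), $e_1+e_2+e_3$ is orthogonal to $e_1-e_2$, and likewise after any signed permutation. So the form is the standard one. In the second case, Step 1 left open only whether the vectors $e_1\pm e_2\pm e_3$ are roots. They are not, by (O) applied to $e_1+e_2+e_3$ and $\frac12(e_1+e_2-e_3)$ and to their images under sign changes.

In the first case, the two-element strings tie $e_i$ and $e_i\pm e_j$ to one parameter, and the remaining vectors to another. In the second, they make $h$ constant on each of the three kinds of vector, and the string $\{e_1+e_2,\frac12(e_1+e_2-e_3),-e_3\}$ gives one relation. In both cases the solutions form a space of dimension at most two, which is filled by the restrictions of the long and short roots of $F_4$.

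This completes the proof of Theorem \ref{class}. \qed

\section{Comments}

The construction of a solution of type $D_N$ was left open in \cite[\S6]{S}. Series $BC$ with $k_i=2$ and $s=-2$ gives one for every $N\geq3$:
\[
(z,z)=2\sum z_i^2,\qquad h_{e_i\pm e_j}=1,\qquad h_{e_i}=2(4-N),\qquad h^\vee=3 .
\]
Only the weights of the vector representation have to be added to the roots.

By Proposition \ref{dichotomy}, the lattice hypothesis of \cite{S} holds automatically outside series $A$. For $N\geq5$ the only continuous families are the two series, and for $N\geq9$ there are no other solutions.

We have not addressed the conjecture of \cite[\S8]{S} on the almost dual prepotentials of Jacobi group orbit spaces. Theorem \ref{class} does list every function of the form (\ref{F}) that could occur there.

\end{document}
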